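\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{exmp}{Example}

\DeclareMathOperator{\PConf}{PConf}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\id}{id}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Adding a point to configurations in compact manifolds}
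\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be any compact connected smooth manifold of dimension $m\geq 2$, with or without boundary. We prove that for $n\geq 3$ it is impossible to add a new point continuously to $n$ unordered points of $M$. This is a fixed-point theorem for configurations with no hypothesis on the topology of $M$. For ordered configurations we solve the cross-section problem of Fadell and Neuwirth when $n\geq\max(3,m)$: a point can be added if and only if $\chi(M)=0$, or $M$ is a homology ball, or $M$ is a homology sphere. The bound on $n$ is sharp in every dimension. We also determine, for $n>m$ and a large class of manifolds, how many points can be added at once.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact connected smooth manifold of dimension $m\geq 2$, possibly with boundary, and $\chi$ is its Euler characteristic. Our subject is the following question:
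\begin{quotation}
\emph{Given $n$ distinct points of $M$, can one pick a further point of $M$, different from all of them, that varies continuously with them?}
\end{quotation}
For $n=1$ this asks for a self-map without fixed points. Chen, Gadish and Lanier \cite{CGL} answered the question for all $n$ when $M$ is a closed ball, thereby extending Brouwer's theorem. On a general manifold there are several quite different ways to succeed.

\begin{exmp}[\textbf{A vector field}]\label{ex:field}
If $M$ is closed and $\chi=0$, then $M$ has a nowhere vanishing vector field. Flowing for a short time from the first point of an ordered configuration produces a new point \cite{FN}.
\end{exmp}

\begin{exmp}[\textbf{Two points}]\label{ex:two}
Two points of a ball have a midpoint \cite{CGL}. Two points of $\RR P^2$, viewed as lines in $\RR^3$, have a common perpendicular \cite{VB}. Neither rule needs an ordering.
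\end{exmp}

\begin{exmp}[\textbf{Cantor's diagonal}]\label{ex:cantor}
Suppose that $(r_1,\dots,r_n):M\to (S^1)^n$ is a retraction onto an embedded torus. Given $p_1,\dots,p_n\in M$, the point $p_0=(-r_1(p_1),\dots,-r_n(p_n))$ of the torus is new, because $r_i(p_0)\neq r_i(p_i)$.
\end{exmp}

To state the results, write $\PConf_n(M)\subset M^n$ for the space of ordered $n$-tuples of distinct points and $\Conf_n(M)$ for its quotient by the symmetric group $\Sigma_n$. Points are allowed to lie on $\partial M$. Forgetting the point $p_0$ of $(p_0,\dots,p_n)$ defines maps
\[
g_n:\PConf_{n+1}(M)\to\PConf_n(M),\qquad \bar g_n:\PConf_{n+1}(M)/\Sigma_n\to\Conf_n(M).
\]
The ordered and unordered versions of the question ask whether these maps have continuous sections.

\begin{maintheorem}[\textbf{Ordered}]\label{thm:ordered}
Let $n\geq\max(3,m)$. Then $g_n$ has a section if and only if $\chi=0$, or $M$ has the integral homology of a point, or $M$ has the integral homology of $S^m$. In every dimension $m$, this equivalence fails for some $M$ when $n=\max(3,m)-1$.
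\end{maintheorem}

\begin{maintheorem}[\textbf{Unordered}]\label{thm:unordered}
Let $n\geq 3$. Then $\bar g_n$ has no section. Equivalently, for every continuous map $f:\Conf_n(M)\to M$ there is a configuration $S$ with $f(S)\in S$.
\end{maintheorem}

Theorem \ref{thm:unordered} applies to spheres, to tori and to all other compact manifolds on which the ordinary fixed-point property fails. The bound $n\geq3$ does not depend on the dimension, and it is sharp by Example \ref{ex:two}. Compactness is needed, since in $\RR^m$ one can place the new point far from the others.

The same method handles several new points. A \emph{$k$-rule}, for $k\geq1$, is a continuous map $\sigma:\PConf_n(M)\to\Conf_k(M)$ such that $\sigma(p)$ contains none of $p_1,\dots,p_n$. It is \emph{symmetric} if it is $\Sigma_n$-invariant. Thus sections of $g_n$ are $1$-rules, and sections of $\bar g_n$ are symmetric $1$-rules.

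\begin{maintheorem}[\textbf{Several points}]\label{thm:several}
Let $n>m$.
\begin{enumerate}
\item If there is a symmetric $k$-rule, then $k$ is a multiple of $n-\chi$.
\item If $\chi=0$, there is a symmetric $k$-rule if and only if $n$ divides $k$.
\item Suppose that $\chi\neq0$, that $M$ is orientable with $m\geq3$, and that $M$ has the rational homology of neither a point nor $S^m$. Then there is no $k$-rule for any $k$, symmetric or not.
\end{enumerate}
\end{maintheorem}

The ordered problem goes back to Fadell and Neuwirth \cite{FN}, who gave sufficient conditions for a section. Sections for spheres are due to Fadell \cite{Fadell}. The known obstructions mostly concern surfaces, where the problem is one about braid groups. For closed surfaces the ordered problem was settled by Gon\c{c}alves and Guaschi \cite{GG03,GG10}. Chen \cite{Chen} classified the sections for the plane ($n>3$) and the sphere ($n>4$), and gave a cohomological proof of nonexistence in genus at least two. Symmetric $k$-rules on $S^2$ are studied in \cite{GG05,CS}. Part (1) of Theorem \ref{thm:several} is due to Makri \cite{Makri} for closed orientable surfaces of positive genus, and part (2) to Gon\c{c}alves, Guaschi and Pereiro \cite{GGP} for the torus and the Klein bottle. Graphs are treated by Bauman \cite{Bauman}. In dimension $m\geq3$ and for $n\geq3$, the only nonexistence theorem we know of is that of \cite{CGL}, which is Theorem \ref{thm:unordered} for the ball. We do not classify the manifolds that admit sections below the stated bounds on $n$.

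The proof in \cite{CGL} compares two computations of the winding number of the new point around an old one, using the boundary sphere of the ball. We keep the winding numbers and replace the boundary sphere by the Lefschetz coincidence class. The trace used in \S\ref{sec:unordered} is an algebraic form of Dold's fixed-point transfer \cite{Dold}.

\para{Outline} The constructions are in \S\ref{sec:constructions}. In \S\ref{sec:formula} we prove a coincidence formula, which relates the effect of a rule on the cohomology of $M$ to its winding numbers on configurations in a small ball. The Arnol'd relations then constrain these numbers. Theorems \ref{thm:ordered}, \ref{thm:unordered} and \ref{thm:several} are deduced in \S\ref{sec:ordered}, \S\ref{sec:unordered} and \S\ref{sec:several}.

\section{Constructions}\label{sec:constructions}

We write $M^\circ$ for the interior of $M$.

\begin{prop}\label{prop:exist}
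If $\chi=0$, or if $M$ has the integral homology of a point or of $S^m$, then $k$-rules exist for all $n\geq3$ and all $k$. If $\chi=0$, symmetric $k$-rules exist whenever $n$ divides $k$.
\end{prop}

\begin{proof}
Fix a metric that is a product near $\partial M$. It suffices to choose continuously a unit vector $v(p)\in T_{p_1}M$ that points inward when $p_1\in\partial M$. We can then add the points $\exp(j\epsilon v(p))$ for $1\leq j\leq k$. All small $\epsilon>0$ work, locally uniformly in $p$, so a partition of unity provides a suitable continuous function $\epsilon(p)$.

If $\chi=0$, Hopf's theorem gives a unit vector field pointing inward along $\partial M$. Using it at all $n$ points, with a symmetric function $\epsilon$, also proves the last assertion.

Suppose that $M$ has the homology of a point. Then $M$ is orientable, and $TM$ is trivial by obstruction theory. We must therefore extend a map to $S^{m-1}$, the inward normal, from $\{p_1\in\partial M\}$ to $\PConf_2(M)$. Up to homotopy we may require $p_2\in M^\circ$. This pair of spaces then fibers over $M^\circ$ with fiber $(M-\{p_2\},\partial M)$, which has zero homology by Lefschetz duality. So all obstruction groups vanish.

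Suppose that $M$ has the homology of $S^m$. For small $\epsilon$, embed the unit tangent bundle $SM$ in $\PConf_3(M)$ by $(x,v)\mapsto(x,\exp 2\epsilon v,\exp\epsilon v)$. This is a map of bundles over $M$. Since $M-\{x\}$ is acyclic, the Thom isomorphism shows that the fiber $\PConf_2(M-\{x\})$ has the homology of $S^{m-1}$, detected by linking number in $M-\{x\}$. The fiber of $SM$ is homologous to $[S\times \mathrm{pt}]+[\mathrm{pt}\times S']$, where $S$ and $S'$ are the spheres of radii $2\epsilon$ and $\epsilon$ about $x$. The exterior of $S$ misses $S'$ and the exterior of $S'$ contains $S$, so the linking number is $\pm1$. Hence $SM\to\PConf_3(M)$ is a homology equivalence. The sphere bundle $p_1^*SM$ has a tautological section over $SM$. As this bundle is oriented, the obstructions to extending the section have constant coefficients, and so they vanish.
\end{proof}

\section{A coincidence formula}\label{sec:formula}

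In this section $n\geq3$ and $\sigma$ is a $k$-rule. We may assume that $\sigma(p)\subset M^\circ$, by pushing along a collar through less than the distance from $\sigma(p)$ to $\{p_1,\dots,p_n\}$. The \emph{graph} $\{(p,p_0):p_0\in\sigma(p)\}$ is a $k$-sheeted covering of $\PConf_n(M)$. We write $\sigma^*$ for restriction to the graph followed by the sum over sheets, both on cochains and on cohomology.

\para{The diagonal class} Fix a field $K$. Let $\OO$ be the orientation system of $M$ over $K$, and put
\[
H=\Ho^*(M;K),\qquad \tilde H=H^{>0},\qquad N=\Ho^*(M,\partial M;\OO).
\]
Call $M$ \emph{$K$-closed} if $H^m\neq0$. In that case we trivialize $\OO$, so that $N=H$; otherwise $N^0=0$. Call $M$ a \emph{$K$-sphere} if it is $K$-closed and $\dim H=2$.

Let $U$ be the Thom class of the diagonal in $M\times M^\circ$, twisted by $\OO$ in the first variable. Its image in $N\otimes H$ is the diagonal class $\Delta$, which satisfies $\Delta(x\otimes1)=\Delta(1\otimes x)$ for $x\in H$. If $\{e_b\}$ is a homogeneous basis of $H$ with $e_0=1$, then
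\begin{equation}\label{eq:diag}
\Delta=\sum_b e^b\otimes e_b,\qquad e^be_c=(-1)^{|e_b|}\delta_{bc}\,\nu\quad\text{when }|e_b|=|e_c|,
\end{equation}
where $\{e^b\}$ is a basis of $N$ and $\nu=e^0$ generates $N^m$. In particular $\sum e^be_b=\chi\nu$. If $M$ is $K$-closed, we scale the basis so that the $e^b$ of degree zero is $1$.

Subscripts denote pullbacks along coordinates, as in $x_i$, $U_{ij}$ and $\Delta_{ij}$. To \emph{restrict} a class in $H^{\otimes n}$ to some of the coordinates is to hold the other coordinates fixed. The \emph{cross term} $z^\times$ of $z\in H\otimes H$ is its component in $\tilde H\otimes\tilde H$.

\para{Configurations in low degrees} Fix an oriented closed ball $\BB\subset M^\circ$ with interior $\UU$, and put $P=\PConf_n(\UU)$. Let $G_{ij}\in\Ho^{m-1}(P;\ZZ)$ be the class with coboundary $U_{ij}\in\Ho^m(\UU^n,P)$. By Arnol'd and Cohen \cite{Arnold,Cohen}, the graded-commutative ring $\Ho^*(P;\ZZ)$ is torsion-free and is presented by these generators and the relations
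\begin{equation}\label{eq:arnold}
G_{ji}=(-1)^mG_{ij},\qquad G_{ij}^2=0,\qquad (G_{ih}-G_{ij})(G_{jh}-G_{ji})=0.
\end{equation}
Dual to $G_{jl}$ is the sphere $S_{jl}$ on which $p_j$ moves closely around $p_l$ while all other points stay fixed.

The diagonals $\{p_j=p_l\}$ meet one another in codimension $2m\geq m+2$. In degrees at most $m$, cohomology with supports in their union is therefore given by the Thom isomorphism along their smooth parts, which are connected (compare \cite{Totaro}). This gives two facts.

\begin{enumerate}
\item[(F1)] The map $\Ho^q(M^n)\to\Ho^q(\PConf_n(M))$ is injective for $q<m$ and surjective for $q<m-1$. For $q=m-1$ its image consists of the classes that vanish on every $S_{jl}$. For $q=m$ and $K$-closed $M$, its kernel is spanned by the $\Delta_{jl}$.
\item[(F2)] Let $X_i=\{p\in M^n: p_j\in M^\circ\text{ for }j\neq i\}$ and $F_i=X_i\cap\PConf_n(M)$. Consider the cochains on $X_i$ with coefficients $p_i^*\OO$ that vanish on $\partial X_i$ and on $F_i$. Their $m$th cohomology has as a basis the classes $U_{ij}$ with $j\neq i$, together with the remaining $U_{jl}$, $j<l$, if $M$ is $K$-closed.
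\end{enumerate}
For (F2), note that a diagonal involving $p_i$ misses $\partial X_i$ and contributes $K$, while any other diagonal contributes a copy of $N^0$.

\begin{lem}\label{lem:lift}
The map $\sigma^*:H\to\Ho^*(\PConf_n(M))$ lifts to a linear map $\phi:H\to H^{\otimes n}$ of degree zero. If $m\geq3$, then each sheet of $\sigma$ over $S_{jl}$ is rationally null-homologous in $M$.
\end{lem}

\begin{proof}
Choose $i\neq j,l$, and let $p_i$ range over $W=M-\UU$. This embeds $S_{jl}\times W$ in $\PConf_n(M)$. Let $\sigma'$ be one component of the graph over $S_{jl}\times W$. The new point avoids $p_i$, so
\[
\sum_b e^b_i\cdot\sigma'^*e_b=0\quad\text{in }\Ho^m(S_{jl}\times W,S_{jl}\times\partial M;\OO).
\]
The new point also avoids the stationary point $p_l$, so $\sigma'^*H^m=0$. The component of this equation in $\Ho^{m-1}(S_{jl})\otimes\Ho^1(W,\partial M;\OO)$ thus reads $\sum_{|e_b|=m-1}\langle\sigma'^*e_b,S_{jl}\rangle e^b=0$. These $e^b$ remain independent on $W$, because $\Ho^1(M,W;\OO)=0$. Hence $\sigma'^*H^{m-1}$ vanishes on $S_{jl}$. When $m\geq3$ the sheets of $\sigma'$ over $S_{jl}$ are mutually homotopic spheres, which proves the second assertion.

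By (F1), the lift $\phi$ now exists in degrees less than $m$. If $H^m\neq0$, the equation $\sum e^b_i\cdot\sigma^*e_b=0$ on $\PConf_n(M)$ expresses $\sigma^*H^m$ in terms of classes that come from $M^n$.
\end{proof}

Note that $\phi(1)=k$. If $k=1$ then $\sigma^*$ is multiplicative, and (F1) gives
\begin{equation}\label{eq:mult}
\phi(x)\phi(y)-\phi(xy)=\begin{cases}0&\text{if }|x|+|y|<m,\\ \sum_{j<l}c_{jl}\Delta_{jl}&\text{if }|x|+|y|=m\text{ and $M$ is $K$-closed,}\end{cases}
\end{equation}
with scalars $c_{jl}$ depending on $x$ and $y$.

\para{Winding classes} Let $E=\{(p,p_0)\in\UU^n\times M^\circ: p_0\neq p_i\text{ for all }i\}$. The integral classes $U_{i0}\in\Ho^m(\UU^n\times M^\circ,E)$ all have the same image in $\Ho^m(M)$. So there are classes
\[
\omega_{ij}\in\Ho^{m-1}(E;\ZZ)\quad\text{with}\quad\delta\omega_{ij}=U_{i0}-U_{j0}.
\]
If $M$ is not $K$-closed, there are also classes $\gamma_i\in\Ho^{m-1}(E;K)$ with $\delta\gamma_i=U_{i0}$; these measure the winding of $p_0$ around $p_i$. All of these classes are unique up to $\Ho^{m-1}(M)$, which $\sigma^*$ sends to zero on $P$ by Lemma \ref{lem:lift}. Hence $\sigma^*\gamma_i$ and
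\[
w_{ij}:=\sigma^*\omega_{ij}\in\Ho^{m-1}(P;\ZZ)
\]
do not depend on any choices.

The \emph{Lefschetz class} of $\sigma$ at the $i$th point is
\[
L_i=\sum_b e^b_i\cdot\phi(e_b)\in\Ho^m(X_i,\partial X_i;p_i^*\OO).
\]
Coincidences between $p_0$ and $p_i$ can only arise in the limit where two old points collide. The next result says that the winding classes count them.

\begin{prop}[\textbf{Coincidence formula}]\label{prop:coincidence}
There are scalars $a^i_{jl}\in K$, indexed by the pairs in \textup{(F2)}, such that $L_i=\sum a^i_{jl}\Delta_{jl}$ and such that the classes $\alpha_i=\sum a^i_{jl}G_{jl}$ satisfy $\alpha_i-\alpha_j=w_{ij}$ over $K$. If $M$ is not $K$-closed, then $\alpha_i=\sigma^*\gamma_i$.
\end{prop}

\begin{proof}
Choose cocycles representing $e_b$, $e^b$, $\phi(e_b)$ and $U$, and denote them by the same symbols. We take $U$ to vanish off the diagonal, and each $e^b$ of positive degree to vanish on $\BB$. Write
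\[
U-\sum e^b\times e_b=\delta\beta,\qquad \phi(e_b)-\sigma^*e_b=\delta\eta_b\quad\text{on }\PConf_n(M),
\]
where $\beta$ vanishes on $\partial M\times M^\circ$. The cochain $\sigma^*U_{i0}$ is zero. Hence on $F_i$ the cocycle $\ell_i=\sum e^b_i\,\phi(e_b)$ is the coboundary of
\[
\theta_i=-\sigma^*\beta_{i0}+\sum_b(-1)^{|e^b|}e^b_i\,\eta_b.
\]
Extend $\theta_i$ by zero to $X_i$. Then $\ell_i-\delta\theta_i$ defines a class $v_i=\sum a^i_{jl}U_{jl}$ in the group described in (F2). Forgetting that it vanishes on $F_i$ gives $L_i=\sum a^i_{jl}\Delta_{jl}$.

Now restrict to the pair $(\UU^n,P)$, where $v_i$ becomes the coboundary of $\alpha_i$. This coboundary map is injective. If $M$ is not $K$-closed, every $e^b_i$ vanishes on $\UU^n$. So $\ell_i=0$, $\theta_i=-\sigma^*\beta_{i0}$ and $\delta\beta_{i0}=U_{i0}$ there. Thus $\beta_{i0}|_E$ represents a choice of $\gamma_i$, and $\alpha_i=\sigma^*\gamma_i$. If $M$ is $K$-closed, the only additional terms come from $e^b=1$. They do not depend on $i$, so they cancel in $v_i-v_j$, and the same reasoning gives $\alpha_i-\alpha_j=\sigma^*\omega_{ij}$.
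\end{proof}

The formulas for different values of $i$ strongly constrain each other.

\begin{prop}\label{prop:normal}
Suppose that $M$ is not a $K$-sphere, or that $\sigma$ is symmetric. Then $\phi$ and the $\alpha_i$ can be chosen so that
\begin{equation}\label{eq:normal}
\alpha_i=\sum_{j\neq i}d_{ij}G_{ij},\qquad L_i=\sum_{j\neq i}d_{ij}\Delta_{ij}.
\end{equation}
Here $d_{ij}\in K$ is the image of the integer coefficient of $G_{ij}$ in $w_{il}$, for any $l\neq i,j$. If $H=K$, then $\sum_jd_{ij}=k$. If $H\neq K$, then $d_{ij}=d_j$ does not depend on $i$, the product $\chi d_j$ does not depend on $j$, and
\begin{equation}\label{eq:count}
k=d_1+\dots+d_n-\chi d_1
\end{equation}
provided that $n>m$, or $n=m$ and $M$ is not $K$-closed, or $M$ is a $K$-sphere.
\end{prop}

\begin{proof}
If $M$ is not $K$-closed, \eqref{eq:normal} already holds. Otherwise we claim that $a^i_{jl}$ is the same for all $i\notin\{j,l\}$. The restriction of $L_i$ to the coordinates $j,l$ does not depend on such $i$, and its cross term is $a^i_{jl}\Delta^\times$. This proves the claim unless $M$ is a $K$-sphere. If $\sigma$ is symmetric and $i,h\notin\{j,l\}$, the transposition of $i$ and $h$ negates $w_{ih}$ and fixes $G_{jl}$. So the integer coefficient of $G_{jl}$ in $w_{ih}$ is zero, and the claim holds again. We may change $\phi$ in degree $m$ by a combination of the $\Delta_{jl}$, and every $\alpha_i$ by the matching combination of the $G_{jl}$. This removes the common coefficients and gives \eqref{eq:normal}. The description of $d_{ij}$ follows from $w_{il}=\alpha_i-\alpha_l$.

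If $H=K$, then $L_i=k\nu_i$ and $\Delta_{ij}=\nu_i$. Assume from now on that $H\neq K$. Consider
\[
Z=\sum_be^b\otimes\phi(e_b)\in N\otimes H^{\otimes n},
\]
where the factor $N$ has index $0$. Let $\rho_i$ be the operator induced by replacing the $i$th coordinate by the $0$th. It multiplies the $i$th tensor factor into $N$ and leaves $1$ in its place. The $\rho_i$ commute, and we have $\rho_i\Delta_{0i}=\chi\nu_0$ and $\rho_i\Delta_{0j}=\Delta_{0j}$ for $j\neq i$. Equation \eqref{eq:normal} says that $\rho_iZ=\sum_{j\neq i}d_{ij}\Delta_{0j}$. Therefore, for $l\neq i$,
\[
\rho_l\rho_iZ=\chi d_{il}\,\nu_0+\sum_{j\neq i,l}d_{ij}\Delta_{0j}.
\]
This is symmetric in $i$ and $l$, and the classes $\nu_0,\Delta_{01},\dots,\Delta_{0n}$ are independent. So $d_{ij}=d_j$ and $\chi d_l=\chi d_i$. It follows that every $\rho_i$ kills $Y=Z-\sum_jd_j\Delta_{0j}+\chi d_1\nu_0$, and hence
\begin{equation}\label{eq:Y}
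Y=(1-\rho_1)\cdots(1-\rho_n)Y.
\end{equation}
The right side depends only on the component of $Y$ in $N\otimes\tilde H^{\otimes n}$. Under each of the three hypotheses this space is zero in degree $m$, so $Y=0$. The coefficient of $\nu_0$ in $Y$ gives \eqref{eq:count}.
\end{proof}

When $M$ is $K$-closed and not a $K$-sphere, let $r$ be the least positive degree of $H$, and put $t=m-r$.

\begin{lem}\label{lem:top}
Let $M$ be $K$-closed, and assume \eqref{eq:normal}. For $y\in H^m$, the restriction of $\phi(y)$ to any $n-1$ coordinates is $\sum d_jy_j$, summed over those coordinates. If $M$ is not a $K$-sphere, the same holds for $y\in H^t$ and any $n-2$ coordinates.
\end{lem}

\begin{proof}
For the first claim, hold $p_i$ fixed in $L_i=\sum d_j\Delta_{ij}$. For the second, restrict this equation to the $n-2$ given coordinates and one more coordinate $i$, and take the part of degree $r$ in coordinate $i$. By the first claim the term with $e^b=1$ contributes nothing. What remains is $\sum_{|e^b|=r}e^b_i\,\bigl(\phi(e_b)-\sum_j d_j(e_b)_j\bigr)=0$, with the bracket restricted to the given coordinates.
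\end{proof}

\para{Quadratic relations} The winding classes obey the Arnol'd relations even though $p_0$ may leave the ball.

\begin{lem}\label{lem:local}
Let $f:P\to E$ have the form $p\mapsto(p,p_0(p))$, and suppose that $f^*$ kills $\Ho^{m-1}(M;\QQ)$. Then
\[
a_i^2=0\quad\text{and}\quad(a_i-G_{ij})(a_j-G_{ji})=0\quad\text{in }\Ho^*(P;\QQ)
\]
in each of the following situations:
\begin{enumerate}
\item $M$ is not $\QQ$-closed and $a_i=f^*\gamma_i$;
\item $l$ is a fixed index, $i,j\neq l$, and $a_i$ is $f^*\omega_{il}$ with all terms involving the index $l$ deleted.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose the $\gamma_i$ to be pulled back along $(p_i,p_0)$ from a single class. We show that they satisfy the relations on the part $E'$ of $E$ lying over $P$. Divide $E'$ into the pieces where $p_0\in\BB$ and where $p_0\notin\UU$. On the first piece $\gamma_i=G_{i0}$, and \eqref{eq:arnold} applies. The second piece is $P\times(M^\circ-\UU)$. There all the $\gamma_i$ equal one class $g\in\Ho^{m-1}(M^\circ-\UU)$. We have $g^2=0$ because $2m-2\geq m$, and so $(g-G_{ij})(g-G_{ji})=0$ by graded commutativity. Since $g$ is nonzero on $\partial\BB$, the cohomology of the second piece surjects onto that of the intersection $P\times\partial\BB$. By Mayer--Vietoris, a class that vanishes on both pieces vanishes on $E'$.

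(2) Choose the $\omega_{il}$ to be pulled back along $(p_i,p_l,p_0)$ from a single class. Fix $p_l$, and confine the other old points to a smaller ball that misses $p_l$. This deletes the terms involving $l$, and it turns the $\omega_{il}$ into a choice of the classes $\gamma_i$ for the manifold $M^\circ-\{p_l\}$. The argument on $E'$ applies to this manifold unchanged.
\end{proof}

Suppose that $k=1$ and $K=\QQ$, and that \eqref{eq:normal} holds. By \eqref{eq:arnold}, the part of $(\alpha_1-G_{12})(\alpha_2-G_{21})$ that involves only the indices $1,2,3$ is
\[
d_{23}(d_{12}+d_{13}-1)\,G_{12}G_{23}+d_{13}(d_{21}+d_{23}-1)\,G_{13}G_{21},
\]
and these two monomials are independent. Lemma \ref{lem:local} therefore shows that the integers $d_{ij}$ satisfy
\begin{equation}\label{eq:quadratic}
d_{jh}(d_{ij}+d_{ih}-1)=0\quad\text{for distinct $i,j,h$, if $n\geq4$ or $M$ is not $\QQ$-closed.}
\end{equation}

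\section{Case of ordered configurations}\label{sec:ordered}

In this section we prove Theorem \ref{thm:ordered}. Assume that $\chi\neq0$, that $n\geq\max(3,m)$, and that $\sigma$ is a $1$-rule. Call a field $K$ \emph{bad} if $H\neq K$ and $M$ is not a $K$-sphere. We must show that no prime field is bad. For a bad field, Proposition \ref{prop:normal} provides scalars $d_1,\dots,d_n$.

\begin{lem}\label{lem:nonzero}
If $K$ is bad, then the $d_j$ are not all zero.
\end{lem}

\begin{proof}
Suppose they are. Then \eqref{eq:count} fails, so $M$ is $K$-closed and $n=m\geq3$. Let $\mu$ be the basis element of $H^m$, and let $z$ be the component of $\phi(\mu)$ in $(H^1)^{\otimes m}$. Equation \eqref{eq:Y} becomes $Z=\prod(1-\rho_i)(1\otimes z)$. Comparing coefficients of $\nu_0$ shows that the cup product sends $z$ to $\pm\nu$. Thus $z\neq0$, and $\mu$ lies in the subalgebra generated by $H^1$.

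Choose $m$ linear functionals on $H^1$ whose tensor product is nonzero on $z$. Each defines an algebra map $H\to\Ho^*(S^1;K)$, so together they give an algebra map from $H^{\otimes m}$ to the cohomology of the torus $T^m$. It kills every $\Delta_{jl}$, as $m\geq3$. By \eqref{eq:mult}, its composite with $\phi$ is an algebra map $H\to\Ho^*(T^m;K)$. This map is nonzero on $\mu$, so it is injective by Poincar\'e duality. The image of $H^1$ has a nonzero $m$-fold product, so the map is also surjective. Hence $\chi=\chi(T^m)=0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:small}
Suppose that $K$ is bad, $M$ is $K$-closed, $n\geq4$, and $d_1=\dots=d_n=d$. Then $\dim H\leq4$.
\end{lem}

\begin{proof}
Suppose $\dim H>4$, so that the tensor $\Delta^\times$ has rank greater than $2$. We have $d\neq0$ by Lemma \ref{lem:nonzero}. Fix a nonzero $x\in H^r$, and let $x^{(j)}\in H^r$ be the restriction of $\phi(x)$ to the $j$th coordinate. For $y\in H^t$, restrict \eqref{eq:mult} to two coordinates $j<l$ and take cross terms. Lemma \ref{lem:top} gives
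\[
d\,(x^{(j)}\otimes y\pm y\otimes x^{(l)})=c_{jl}\Delta^\times.
\]
By comparing ranks, both sides vanish. Restricting \eqref{eq:mult} to the first coordinate now gives $x^{(1)}y=xy$ for all $y$, so $x^{(1)}=x$. Then $x\otimes y=\mp y\otimes x^{(2)}$ for all $y\in H^t$. This forces $H^t=Kx$, so $r=t$ and $\dim H=3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordered}]
Sufficiency is Proposition \ref{prop:exist}. For necessity we keep the assumptions above.

\emph{The field $\QQ$ is not bad.} If it were, then since $\chi\neq0$ all $d_j$ would equal one integer $d$, which is nonzero by Lemma \ref{lem:nonzero}. As $d(2d-1)\neq0$, equation \eqref{eq:quadratic} shows that $n=3$ and that $M$ is closed and orientable. Since $m\leq3$ and $\chi\neq0$, the manifold $M$ is a surface. Then \eqref{eq:count} reads $1=d(3-\chi)$, so $M=S^2$, for which $\QQ$ is not bad.

\emph{If $M$ is rationally acyclic, no $\FF_p$ is bad.} Here $\chi=1$. If $\FF_p$ is bad, all $d_j\in\FF_p$ are equal, and so they are nonzero. Hence the integers $d_{ij}$ obtained for $K=\QQ$ are all nonzero. By \eqref{eq:quadratic}, $d_{ij}+d_{ih}=1$ for all distinct $i,j,h$. For $n\geq4$ this gives $2d_{ij}=1$, which is absurd. For $n=m=3$ we get $\alpha_1^2=2d_{12}d_{13}G_{12}G_{13}\neq0$, contrary to Lemma \ref{lem:local}. For $n=3$ and $m=2$ we must have $M=\RR P^2$ and $p=2$, and then \eqref{eq:count} reads $1=2d_1$ in $\FF_2$.

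\emph{If $M$ is a $\QQ$-sphere, no $\FF_p$ is bad.} Suppose $\FF_p$ is bad. Then $m$ is even and $M\neq S^2$, so $n\geq m\geq4$. Over $\QQ$ we have $\Delta_{jl}=\nu_j+\nu_l$ and $L_1-L_2=\nu_1-\nu_2$. By Proposition \ref{prop:coincidence}, the integer coefficients of $w_{12}$ therefore add up to zero. By \eqref{eq:normal}, their sum in $\FF_p$ is $d_2-d_1$. The same holds for any pair of indices, so all $d_j$ are equal. Lemma \ref{lem:small} gives $\dim\Ho^*(M;\FF_p)\leq4$. On the other hand, some $\Ho_q(M;\ZZ)$ has $p$-torsion, and by duality so does $\Ho_{m-1-q}(M;\ZZ)$. These degrees differ because $m$ is even. So $\dim\Ho^*(M;\FF_p)\geq6$, a contradiction.

Thus over each prime field $M$ has the homology of a point or of $S^m$. The value of $\chi$ shows that the same alternative holds over all of them, and so it holds over $\ZZ$.

It remains to prove sharpness. For $m=2$, take $M=\RR P^2$ and $n=2$ as in Example \ref{ex:two}. For $m\geq3$, remove an open ball from the interior of $T^{m-1}\times[0,1]$. The result has $\chi=\pm1$ and nonzero first homology, and it retracts onto $T^{m-1}$. Example \ref{ex:cantor} gives a section for $n=m-1$. For even $m\geq4$, the closed manifold $T^m\#T^m$ also serves.
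\end{proof}

\section{Case of unordered configurations}\label{sec:unordered}

We now prove Theorem \ref{thm:unordered}. Assume that $n\geq3$ and that $\sigma$ is a symmetric $1$-rule, and take $K=\QQ$. By symmetry, the coefficients $d_{ij}$ in \eqref{eq:normal} all equal one integer $d$. We cannot rely on \eqref{eq:count}, since $n$ may be far smaller than $m$. Instead, a trace computation shows that symmetry excludes rules like that of Example \ref{ex:cantor}.

Let $\psi:H\to H\otimes H$ be the restriction of $\phi$ to the first two coordinates. By (F1), $\phi$ takes $\Sigma_n$-invariant values in degrees less than $m$. So there is a linear map $A$ with
\[
\psi(x)=Ax\otimes1+1\otimes Ax+\psi(x)^\times\qquad(0<|x|<m).
\]
Let $R$ be the algebra $H/H^m$, identified with $H^{<m}$ as a vector space. By \eqref{eq:mult}, the map $\psi:R\to R\otimes R$ respects products of degree less than $m$. Define $T:R\to R$ to be the partial supertrace
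\[
T(a)=\sum_{|e_b|<m}(-1)^{|e_b|}(e_b^*\otimes\id)\,\psi(e_ba),
\]
where the product $e_ba$ is taken in $R$ and the $e_b^*$ are the coordinate functionals. It does not depend on the basis.

\begin{lem}\label{lem:trace}
We have $T(a)=da$ when $|a|>0$. If $d=0$, then $T=0$.
\end{lem}

\begin{proof}
Restricting the formula for $L_1$ to the first two coordinates gives
\[
\sum_b(e^b\otimes1)\psi(e_b)=d\Delta+(n-2)d\,\nu\otimes1.
\]
Multiply on the right by $a\otimes1$, and take the coefficient of $\nu$ in the first factor. The right side gives $da$ if $|a|>0$, and zero if $d=0$. For the left side, write $\psi(x)=\sum_c\psi_c(x)\otimes e_c$, and let $m_a$ be right multiplication by $a$ on $H$. By \eqref{eq:diag} we obtain
\[
\sum_{|e_c|=|a|}(-1)^{|a|}\str(m_a\psi_c)\,e_c=\sum_{|e_c|=|a|}\str(\psi_cm_a)\,e_c,
\]
where $\str$ is the alternating trace. This is the formula for $T(a)$ with $H$ in place of $R$. The additional terms are those with $|e_b|+|a|=m$. By Lemma \ref{lem:top}, $\psi(y)=d(y\otimes1+1\otimes y)$ for $y\in H^m$. So these terms vanish if $d=0$ or if $0<|a|<m$.
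\end{proof}

Let $\mm=R^{>0}$, and let $V=\mm/\mm^2$ be the space of indecomposables.

\begin{lem}\label{lem:fitting}
The integer $d$ is nonzero, and $A$ induces an automorphism of $V$.
\end{lem}

\begin{proof}
The map $\psi$ carries $\mm^s$ into $\sum_i\mm^i\otimes\mm^{s-i}$. Computing in a basis adapted to the powers of $\mm$, we see that $T$ preserves each $\mm^s$, and that the associated graded map of $T$ is the partial supertrace for the associated graded of $(R,\psi)$. The conclusions of Lemma \ref{lem:trace} pass to the associated graded. We may therefore assume that $R$ is generated by $V$ and that
\[
\psi(v_1\cdots v_s)=\prod_i(Av_i\otimes1+1\otimes Av_i)
\]
whenever the $v_i\in V$ have total degree less than $m$. Products of larger degree are zero in $R$.

Let $J_s$ be the ideal generated by the kernel of $A^s:V\to V$. Let $J=\bigcup J_s$ and $Q=R/J$. The composite of $\psi$ with the projection $R\otimes R\to R\otimes Q$ carries $J_s$ into $J_{s-1}\otimes Q$, and $J_0=0$. So $J$ contributes nothing to the image of $T(a)$ in $Q$. That image is thus the partial supertrace of $x\mapsto\psi_Q(xa)$, where $\psi_Q:Q\to Q\otimes Q$ is the induced map.

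Choose a homogeneous $a$ whose image in $Q$ is nonzero and of the largest possible degree. Then $xa=0$ in $Q$ whenever $|x|>0$, so only $x=1$ contributes. The image of $T(a)$ is therefore $A_Q(a)$, where $A_Q:Q\to Q$ sends each monomial $v_1\cdots v_s$ to $Av_1\cdots Av_s$. Since $A$ is invertible on the generators of $Q$, the map $A_Q$ is surjective, hence bijective. Thus $T(a)\neq0$, and $d\neq0$ by Lemma \ref{lem:trace}.

Finally, if $v\in V$ and $Av=0$, then $\psi(xv)=0$ for all $x$. So $dv=T(v)=0$, and $v=0$.
\end{proof}

Since $d(2d-1)\neq0$, equation \eqref{eq:quadratic} already proves Theorem \ref{thm:unordered} unless $n=3$ and $M$ is closed and orientable. The next two lemmas deal with that case.

\begin{lem}\label{lem:three}
If $n=3$ and $M$ is $\QQ$-closed, then $M$ is a $\QQ$-sphere.
\end{lem}

\begin{proof}
Suppose not. Then $H^m$ consists of decomposable classes, by duality. Let $\Lambda$ be the free graded-commutative algebra on $V$. Lifting $V$ to $H$ gives a surjection $\pi:\Lambda\to H$ whose kernel consists of decomposables. Extend $A|_V$ to an automorphism of $\Lambda$. Let $\nabla:\Lambda\to\Lambda\otimes\Lambda$ and $\Psi:\Lambda\to H\otimes H$ be the algebra maps given on $V$ by $\nabla v=v\otimes1+1\otimes v$ and $\Psi v=\psi(\pi v)$. By \eqref{eq:mult} and Lemma \ref{lem:top}, we have $\Psi=\psi\pi$ in degrees less than $m$, and $\Psi(z)^\times\in\QQ\Delta^\times$ for $z\in\Lambda^m$.

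We follow the proof of Hopf's theorem on the cohomology of $H$-spaces. Suppose that $\pi$ is injective in degrees less than $q$, where $q\leq m$. Let $z\in\Lambda^q$ be nonzero and decomposable, and let $z'$ be its part of least word length $\ell\geq2$. Then $\Psi(z)^\times$ can be computed in $\Lambda\otimes\Lambda$, where its part of word length $\ell$ is $\nabla(Az')^\times$. Multiplication sends this to $(2^\ell-2)Az'\neq0$. So $\Psi(z)^\times\neq0$. By induction on $q$, it follows that $\pi$ is injective in degrees less than $m$ and that $\dim\Lambda^m=1$.

Thus $H=\Lambda/\Lambda^{>m}$. Fix a homogeneous basis of $V$, and let $\mu$ be the unique monomial of degree $m$. By duality, every monomial of degree at most $m$ divides $\mu$. If an even generator $x$ has exponent $a$ in $\mu$, then $|x^{a+1}|>m$, so all other generators have smaller degree than $x$. There is therefore at most one even generator. So $H$ is the tensor product of an exterior algebra on $s$ odd generators $z$ with $\QQ[x]/(x^{a+1})$, where $a\geq0$ and $s+a\geq2$. The diagonal class of this algebra is a nonzero multiple of
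\[
\Delta'=\prod_z(z\otimes1-1\otimes z)\cdot\sum_{j=0}^ax^{a-j}\otimes x^j.
\]
Taking the part of least word length in $\Psi(\mu)^\times\in\QQ\Delta^\times$ gives $\nabla(\mu)^\times=\epsilon\,\Delta'^\times$ for some $\epsilon\in\QQ$. Consider a term with $i$ odd generators and $x^j$ in the second factor. Its coefficient gives
\[
\binom aj=(-1)^i\epsilon\qquad(0\leq i\leq s,\quad 0\leq j\leq a,\quad (i,j)\neq(0,0),(s,a)).
\]
The only solutions are $(s,a,\epsilon)=(2,0,-1)$, $(0,2,2)$ and $(0,3,3)$.

In each case $m$ is even and $\mu=vy$ with $v\in H^r$ and $y\in H^t$. Lemma \ref{lem:top} gives $Ay=dy$. Moreover $Av=\lambda v$ for an integer $\lambda$. Indeed, if $r=t$ then $\lambda=d$. If $r<t$, then $H^r$ is one-dimensional, $A$ is induced by the map $M-\UU\to M$ obtained from $\sigma$ by fixing $p_2,p_3\in\UU$, and $\Ho^r(M;\ZZ)=\Ho^r(M-\UU;\ZZ)$. By \eqref{eq:mult} and symmetry,
\[
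\phi(v)\phi(y)=\phi(\mu)+c\,(\Delta'_{12}+\Delta'_{13}+\Delta'_{23})
\]
for some $c$. Since $A\mu=\lambda d\mu$ in $\Lambda$, the cross terms on two coordinates give $c=\epsilon\lambda d$. Restriction to one coordinate gives $\lambda d=d+2c$. As $d\neq0$, we conclude that $\lambda(1-2\epsilon)=1$. This is impossible, because $1-2\epsilon$ is $3$, $-3$ or $-5$.
\end{proof}

For three points on a rational homology sphere, the obstruction that we use is $3$-torsion. Identify $\UU$ with the complement of a point in $S^m$.

\begin{lem}\label{lem:mod3}
Let $m$ be even and $n=3$. Let $s:P\to\PConf_4(S^m)$ be a $\Sigma_3$-equivariant map that adds a point $p_0$. Then $s^*$ is nonzero on $\Ho^{m-1}(\PConf_4(S^m);\QQ)$.
\end{lem}

\begin{proof}
Write $m=2q+2$. All coefficient modules below are over $\ZZ_{(3)}$. Let $\sgn$ be the sign module of $\Sigma_3$, and let $I$ be the kernel of the sum map $\ZZ_{(3)}^3\to\ZZ_{(3)}$, so that $\wedge^2I=\sgn$. Let $\tau\in\Ho^1(\Sigma_3;I)$ be the class of this extension, and put $u=\tau\wedge\tau\in\Ho^2(\Sigma_3;\sgn)$. On the cyclic subgroup $C_3$, the class $\tau$ generates $\Ho^1(C_3;I)=\ZZ/3$. The pairing $\wedge$ is perfect, so by Tate duality and periodicity $u$ generates $\Ho^2(C_3;\ZZ_{(3)})=\ZZ/3$. Hence $\tau u^q$ generates $\Ho^{m-1}(C_3;I)$. Taking invariants under a transposition gives
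\begin{equation}\label{eq:group}
\Ho^{m-1}(\Sigma_3;I\otimes\sgn)=\begin{cases}\ZZ/3\cdot\tau u^q&\text{if $q$ is odd,}\\0&\text{if $q$ is even.}\end{cases}
\end{equation}

We recall why $u^{m-1}\neq0$ on $P/C_3$, and hence on $P/\Sigma_3$ (see \cite{Cohen}). The cohomology of $P$ lies in degrees $0$, $m-1$ and $2m-2$, and $\Ho^{m-1}(P)$ is a free module over the group ring of $C_3$. So row $m-1$ of the Cartan--Leray spectral sequence lies in column zero and consists of transfers, which are permanent cycles. Thus no differential hits $u^{m-1}$.

Let $\EE=\PConf_4(S^m)/\Sigma_3$. Let $C\subset\EE$ be the locus where $p_0$ lies on the round circle through $p_1,p_2,p_3$, and put $\EE_0=\EE-C$. The locus $C$ is a closed submanifold of codimension $m-1$. Ordering the endpoints of the arc containing $p_0$ gives a double cover of $C$, on which our coefficient systems and the normal orientation are trivial. This cover is homotopy equivalent to $\PConf_3(S^m)$, hence to the unit tangent bundle of $S^m$, and so it has the $\ZZ_{(3)}$-homology of $S^{2m-1}$. By the Thom isomorphism,
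\begin{equation}\label{eq:vanish}
\Ho^m(\EE,\EE_0;I\otimes\sgn)=0\quad\text{and}\quad\Ho^{2m-2}(\EE,\EE_0;\sgn)=0.
\end{equation}

View $x\in S^m$ as the null vector $(x,1)$ in Minkowski space $\RR^{m+1,1}$. Over $\EE$, the vectors of $p_1,p_2,p_3$ span a nondegenerate subbundle. It is the flat bundle of the permutation representation, and its total Pontryagin class is $1+u^2$. Its orthogonal complement $\xi$ therefore has rank $2q+1$, orientation system $\sgn$, and $q$th Pontryagin class $(-1)^qu^{2q}$. Over $\EE_0$, projecting the vector of $p_0$ gives a nowhere zero section of $\xi$. The complement of this section has an Euler class $e\in\Ho^{2q}(\EE_0;\sgn)$, and $e^2=(-1)^qu^{2q}$. By \eqref{eq:vanish}, the class $\tau e$ extends to a class $\kappa\in\Ho^{m-1}(\EE;I\otimes\sgn)$, and the identity
\[
\kappa\wedge\kappa=(-1)^qu^{m-1}
\]
holds on $\EE$ because it holds on $\EE_0$.

Suppose that $s^*$ vanishes in degree $m-1$ over $\QQ$. Since $\Ho^{m-1}(P)$ is torsion-free, the class $s^*\kappa$ on $P/\Sigma_3$ pulls back to zero on $P$. By the Cartan--Leray spectral sequence, it then comes from the group \eqref{eq:group}. So $s^*\kappa\wedge s^*\kappa=c^2u^{m-1}$ for some $c\in\ZZ/3$, with $c=0$ if $q$ is even. As $u^{m-1}\neq0$, we get $c^2=(-1)^q$ in $\ZZ/3$. This fails for even $q$ because $c=0$, and for odd $q$ because $-1$ is not a square.
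\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unordered}]
By Lemma \ref{lem:fitting}, equation \eqref{eq:quadratic} and Lemma \ref{lem:three}, we may assume that $n=3$ and that $M$ is a $\QQ$-sphere. Then \eqref{eq:count} reads $1=d(3-\chi)$. So $m$ is even, $d=1$, and $w_{12}=G_{13}-G_{23}$.

Composing $\sigma|_P$ with the collapse $M\to\BB/\partial\BB=S^m$ gives a map $s$ as in Lemma \ref{lem:mod3}. The coboundary identifies $\Ho^{m-1}(\PConf_4(S^m);\QQ)$ with the space of combinations $\sum_{0\leq i<j\leq3}c_{ij}U_{ij}$ such that $\sum c_{ij}(\nu_i+\nu_j)=0$. This space is spanned by $U_{10}-U_{20}-U_{13}+U_{23}$ and its images under $\Sigma_3$. The corresponding class pulls back under $s$ to $w_{12}-G_{13}+G_{23}=0$. This contradicts Lemma \ref{lem:mod3}.
\end{proof}

\section{Adding several points}\label{sec:several}

\begin{proof}[Proof of Theorem \ref{thm:several}]
Take $K=\QQ$. For a symmetric $k$-rule, the coefficients $d_{ij}$ all equal one integer $d$. Proposition \ref{prop:normal} gives $k=d(n-\chi)$, whether or not $H=\QQ$. This proves (1), and (2) follows using Proposition \ref{prop:exist}.

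For (3), suppose that $\sigma$ is a $k$-rule. Passing to a component, we may assume that its graph is connected. Since $\chi\neq0$, Proposition \ref{prop:normal} again shows that all $d_j$ equal one integer $d$ with $k=d(n-\chi)$. In particular $d\neq0$. We will contradict this by averaging a quadratic relation over the sheets.

As $m\geq3$, the space $P$ is simply connected. So over $P$ the graph consists of $k$ sheets $f:P\to E$, each of which kills $\Ho^{m-1}(M;\QQ)$ by Lemma \ref{lem:lift}. If $M$ has boundary, then $n\geq4$, and we let $a^i_{jl}(f)$ be the coefficient of $G_{jl}$ in $f^*\gamma_i$. If $M$ is closed, then $m$ is even and $n\geq5$, and we use $f^*\omega_{i5}$ instead. The coefficient of $G_{13}G_{24}$ in Lemma \ref{lem:local} gives
\begin{equation}\label{eq:sheets}
a^1_{13}(f)\,a^2_{24}(f)=\pm\, a^1_{24}(f)\,a^2_{13}(f)\qquad\text{for every sheet }f.
\end{equation}
By \eqref{eq:normal}, each factor on the left has average $d/k$ over the sheets, and each factor on the right has average zero.

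The group $\pi_1(\PConf_n(M))=\pi_1(M)^n$ permutes the sheets transitively. It acts through $\Gamma^n$ for some finite quotient $\Gamma$ of $\pi_1(M)$. Fix a sheet $f_0$, and regard the $a^i_{jl}$ as functions of $g=(g_1,\dots,g_n)\in\Gamma^n$ by evaluating them on $gf_0$. We claim that for $i=1,2$ and $jl=13,24$, the function $a^i_{jl}$ depends only on $g_j^{-1}g_l$.

Take any small sphere linking the smooth part of the diagonal $\{p_j=p_l\}$ in $(M^\circ)^n$, and any lift of it to the graph. By Lemma \ref{lem:lift}, the lift bounds a rational chain in $D\times M^\circ$, where $D$ is a small ball containing the sphere. Take the intersection number of this chain with $\{p_0=p_i\}$, and subtract its intersection number with $\{p_0=p_5\}$ if $M$ is closed. An orientation of $M$ fixes all signs. The result does not depend on the chain, so it stays constant as the lifted sphere moves. For the lift of $S_{jl}$ to a sheet $f$ it equals $a^i_{jl}(f)$. Loops in the diagonal realize all $g$ with $g_j=g_l$, so $a^i_{jl}$ is invariant under these elements. This proves the claim.

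For $g$ uniformly distributed in $\Gamma^n$, the elements $g_1^{-1}g_3$ and $g_2^{-1}g_4$ are independent. So on each side of \eqref{eq:sheets}, the average of the product is the product of the averages. This gives $(d/k)^2=0$, a contradiction.
\end{proof}

\end{document}
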